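\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\convp}{\stackrel{\rm p}{\longrightarrow}}
\newcommand{\convD}{\stackrel{\rm D}{\longrightarrow}}
\newcommand{\op}{o_{\rm p}(1)}
\newcommand{\bnu}{\bar\nu}
\newcommand{\hW}{\hat W}

\title{The time course of SIR epidemics in populations with large sub-communities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the limiting epidemic curve of a stochastic SIR epidemic, with a general infectious period, started by one infective among $m$ communities of size $n$, as $m,n\to\infty$. Let $R$ be the mean number of between-community contacts generated by one introduction. When $R$ has a finite limit greater than one, the epidemic is a train of waves of width of order $\sqrt{\log m}$ and spacing of order $\log n$. The waves merge when $\log m$ exceeds the order $\log^2n$. When $R\to\infty$, with $R\le n^{1-\delta}$ and $\log m=o(\log^2 n)$, there is a single wave unless $m$ is comparable to an integer power of $R$. Its shape belongs to a one-parameter family, built from positive stable laws, which runs from the Gompertz curve to the Kermack--McKendrick curve. This yields a necessary and sufficient condition for the Kermack--McKendrick curve to be correct. The condition requires $\log R\gg\sqrt{\log m}$ and is not monotone in $R$.
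\end{abstract}

\noindent\emph{MSC:} Primary 92D30; secondary 60J80, 60F10.\\
\emph{Keywords:} Stochastic epidemic, metapopulation, epidemic curve, branching process, coupling, stable law.

\section{Introduction}

The epidemic curve, that is, the fraction of a population infected by time $t$, is what is observed during an outbreak and what determines the load on a health service. For a large homogeneously mixing population it is well understood. After a random delay, a major outbreak follows the deterministic curve of Kermack and McKendrick (1927); see Barbour and Reinert (2013). Real populations, however, are divided into towns and cities that are large but only weakly connected. However large a community is, its outbreak may be started by a few random introductions, so a deterministic description cannot be taken for granted. Systems of weakly coupled large sub-populations are one of the challenges for the field listed by Ball et al.\ (2015).

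In this paper we find the epidemic curve for a population of $m$ communities of size $n$. Ball, Sirl and Trapman (2022) obtained limit theorems for the \emph{final outcome} of this model when the mean number $R$ of contacts exported after one introduction is bounded. They left its temporal behaviour open. We solve that problem for every sequence $m\to\infty$, and go on to couplings as strong as $R=n^{1-\delta}$. When $R\to\infty$ the final size is the same as in a single community, but the curve need not be. Let $K$ be the number of generations of communities needed to cover the population, so that $R^{K-1}\ll m\lesssim R^K$, and put $b_n=K^{-1}\log(R^K/m)$. The results are summarised below; the last four rows assume $\log m=o(\log^2n)$.

\begin{center}
\begin{tabular}{ll}
\hline
Regime & Epidemic curve\\
\hline
$R$ bounded, $\log m\ll\log^2n$ & train of separate waves\\
$R$ bounded, $\log m\asymp\log^2n$ & overlapping waves\\
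$R$ bounded, $\log m\gg\log^2n$ & one wave, of width of order $\log n$\\
$R\to\infty$, $R^K\asymp m$ & interrupted by a long plateau\\
$R\to\infty$, $R^K\gg m$, $b_n\to0$ & Gompertz curve, of width of order $b_n^{-1/2}$\\
$R\to\infty$, $R^K\gg m$, $b_n\to b\in(0,\infty)$ & stable mixture of Kermack--McKendrick curves\\
$R\to\infty$, $R^K\gg m$, $b_n\to\infty$ & Kermack--McKendrick curve\\
\hline
\end{tabular}
\end{center}

The model goes back to Watson (1972), and the view of it as an epidemic among communities to Ball, Mollison and Scalia-Tomba (1997). Limit theorems for the curve are known when the number of types is fixed and the coupling between them is strong (Barbour and Reinert, 2013; Borgs, Huang and Ikeokwu, 2024). For weak coupling there are heuristic calculations of invasion thresholds and arrival times (Colizza and Vespignani, 2008; Gautreau, Barrat and Barth\'elemy, 2008). Resurgent waves have been seen in simulations (Watts et al., 2005) and in a phenomenological model (Aronna, Bergonzi and Kofman, 2026). We know of no earlier limit theorem for the curve in any of the regimes above.

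Several of our tools are borrowed. The branching process coupling is that of Ball and Donnelly (1995), and we use the construction of Sellke (1983). The description of the Kermack--McKendrick curve by a backward branching process is due to Barbour and Reinert (2013), and Lemma~\ref{single}(b) is a version of their theorem with many introductions. Stable laws arise from exponentially growing immigration in cancer models (Durrett and Moseley, 2010). Integer effects related to those here occur in first passage percolation with nearly constant weights (Bhamidi, van der Hofstad and Hooghiemstra, 2013).

Section~\ref{model} contains the model and the main results, with heuristic explanations. Section~\ref{examples} gives examples, Section~\ref{proofs} the proofs and Section~\ref{concl} some concluding comments. Two estimates are deferred to the appendices.

\subsection{Notation}
Limits are as $n\to\infty$, and dependence on $n$ is often suppressed. The letters $C,c$ denote positive constants that do not depend on $n$ and may change from line to line. We write $\convp$ and $\convD$ for convergence in probability and in distribution, $\{x\}$ for the fractional part of $x$, and $\mathcal N$ for a standard normal variable. Nondecreasing functions are identified with measures, $f*g(t)=\int f(t-s)\,g(ds)$, and $f(\infty)=\lim_{t\to\infty}f(t)$. We use the convention $0^0=0$.

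\section{Model, main results and heuristics}\label{model}

\subsection{Model and asymptotic regimes}
There are $m$ communities, each of $n$ individuals. At time $0$ one member of community $1$ is infected and everyone else is susceptible. Infectious periods are independent copies of a random variable $I$ with mean $\mu_I$, and $Q(s)=\P(I>s)$. While infectious, an individual makes two kinds of contact, at the points of independent Poisson processes. \emph{Local} contacts occur at rate $\lambda_W$, each with a uniformly chosen member of its own community. \emph{Global} contacts occur at rate $\lambda_G/n$, each with a uniformly chosen member of the population. A contacted susceptible becomes infectious at once, and recovery gives permanent immunity. The pairwise rates are thus $\lambda_W/n$ and $\lambda_G/(n^2m)$. We call the initial infection and the global contacts \emph{introductions}. Let $F(t)$ be the fraction of the population infected by time $t$.

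Throughout, $\lambda_W$ and the law of $I$ are fixed, $R_0=\lambda_W\mu_I>1$, and $\E[e^{\theta I}]<\infty$ for some $\theta>0$. Both $m$ and $\lambda_G$ depend on $n$, and $m\to\infty$. We choose the unit of time so that the within-community growth rate is $1$, that is,
\[
\lambda_W\int_0^\infty e^{-s}Q(s)\,ds=1 .
\]

\subsection{Single-community epidemics}
Two branching processes describe a single community. In the \emph{forward} process a particle lives for a time distributed as $I$, during which it has children at rate $\lambda_W$. In the \emph{backward} process a particle has children at the ages given by a Poisson process of intensity $\lambda_WQ(s)\,ds$. In either process the sum of $e^{-(\text{birth time})}$ over generation $j$ is a martingale. Call the limits $W$ and $\hW$, and take them to be independent. Both have mean one. The probability of a major local outbreak is $q=\P(W>0)$, and its relative size $z=\P(\hW>0)$ is the positive root of $z=1-e^{-R_0z}$. Put
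\[
\Xi(y)=1-\E[e^{-y\hW}],\qquad L=\log\Big(n\lambda_W\int_0^\infty se^{-s}Q(s)\,ds\Big)=\log n+O(1).
\]
The function $t\mapsto\Xi(e^t)$ is the Kermack--McKendrick curve. In an isolated community with one introduction at time $0$, the fraction infected by time $t$ is approximately $\Xi(We^{t-L})$.

\subsection{Multi-community epidemics}
For that isolated epidemic, let $nA(t)$ be the total time spent infectious up to time $t$. Set
\[
R=\lambda_G\E[A(\infty)]\sim\lambda_G\mu_Iqz,\qquad G(t)=\E[A(t)]/\E[A(\infty)] .
\]
One introduction leads on average to $R$ further ones, after delays with distribution $G$. Write such a delay as $L-\xi_n$. We show that $\xi_n\convD\xi$, where
\[
\xi=\log(W\hW/V_0)-V_1\quad\text{conditioned on }W\hW>0 .
\]
Here $V_0$ is standard exponential, $V_1$ has density $Q/\mu_I$, and all four variables are independent. The variance $\sigma^2$ of $\xi$ is finite, and for $0\le a<1$
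\begin{equation}\label{psi}
e^{\psi(a)}:=\E[e^{a\xi}]=\Gamma(1-a)\,\frac{\E[W^a]\,\E[\hW^a]}{qz\mu_I}\int_0^\infty e^{-as}Q(s)\,ds .
\end{equation}
The delay between generations of communities is therefore long, but its spread is bounded. All the results below stem from this fact.

\subsection{Bounded coupling}
Suppose that $R\to R_*\in(1,\infty)$. Generation $k$ of the introductions arrives near time $kL$, with a spread of about $\sigma\sqrt k$. About $K=\log m/\log R_*$ generations are needed before a positive fraction of the communities is reached. From then on, successive generations obey the Reed--Frost recursion $y\mapsto g(y)=1-e^{-R_*y}$. The limit
\[
\mathcal P(y)=\lim_{j\to\infty}g^{\circ j}(R_*^{-j}y),\qquad\text{which satisfies }\mathcal P(R_*y)=g(\mathcal P(y)),
\]
is one minus the Laplace transform of the martingale limit of a Galton--Watson process with Poisson$(R_*)$ offspring.

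Let $W_*$ be the mean-one martingale limit of the Galton--Watson process whose offspring number is Poisson$(R_*/q)$ with probability $q$, and zero otherwise. Define $\alpha$, $\mu$ and $s_n$ by
\[
R\int e^{-\alpha t}G(dt)=1,\qquad \mu=R\int te^{-\alpha t}G(dt),\qquad s_n=\sigma\sqrt K/\mu .
\]

\begin{theorem}\label{weak}
Suppose that $R\to R_*\in(1,\infty)$, and let $m\to\infty$ at any rate. Then $\mu=L+O(1)$ and $\alpha\mu\to\log R_*$. The epidemic can be constructed together with random variables $W_*^{(n)}\convD W_*$ so that
\[
\sup_{t\ge0}\big|F(t)-z\,\mathcal P\big(W_*^{(n)}h(t)\big)\big|\convp0,
\qquad\text{where}\quad
h(t)=\frac{q\,e^{\alpha t}}{(R_*-1)m}\,\E\big[R_*^{-\{t/\mu+s_n\mathcal N\}}\big].
\]
\end{theorem}

The last factor in $h$ is a periodic sawtooth smoothed by a Gaussian. If $\log m=o(\log^2n)$ then $s_n\to0$ and the curve is a staircase. For $k=K+O(1)$ and bounded $u$, the $k$th wave is described by
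\[
h\big(k\mu+u\sigma\sqrt K\big)\sim\frac{q\,e^{\alpha k\mu}}{R_*m}\Big(\frac1{R_*-1}+\P(\mathcal N\le u)\Big).
\]
In this regime the early randomness $W_*$ changes the sizes of the waves and does not merely delay them. If $\log m\asymp\log^2n$, neighbouring waves overlap. If $\log m\gg\log^2n$, the last factor in $h$ is asymptotically constant and a single smooth wave remains.

\subsection{Diverging coupling}
Now suppose that, for some $\delta\in(0,1)$,
\begin{equation}\label{assume}
R\to\infty,\qquad R\le n^{1-\delta},\qquad \log m=o(\log^2n).
\end{equation}
Let $K=K_n$ be integers with $R^{K-1}/m\to0$ and $\liminf R^K/m>0$. Every subsequence has a further subsequence along which such integers exist. Put $b_n=K^{-1}\log(R^K/m)$.

If $R^K\gg m$, a typical community is infected by the earliest fraction $m/R^K=e^{-Kb_n}$ of generation $K$. These introductions lie in the large deviation tail of a random walk with $K$ steps, where their number grows like $e^{at}$. Cram\'er's theorem suggests that $a$ solves
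\begin{equation}\label{adef}
a\psi'(a)-\psi(a)=b,\qquad b=\lim b_n .
\end{equation}
By \eqref{psi}, the left side increases from $0$ to $\infty$ on $[0,1)$. We set $a=1$ if $b=\infty$, and define
\[
\Xi_a(y)=1-\E\big[\exp(-y\hW^a)\big]\qquad(0\le a\le1).
\]

\begin{theorem}\label{strong}
Assume \eqref{assume}. The epidemic can be constructed together with a copy of $W$ so that the following hold.
\begin{enumerate}
\item[(a)] Suppose that $R^K/m\to\infty$ and $b_n\to b\in[0,\infty]$. Let $a_n=a$ if $b>0$, and $a_n=\sqrt{2b_n}/\sigma$ if $b=0$. There are deterministic times
\[
t_n=(K+1)L-(1+o(1))\log(R^K/m)+O(K)
\]
such that
\[
\sup_{t\ge0}\big|F(t)-\Xi_a\big(W^ae^{a_n(t-t_n)}\big)\big|\convp0 .
\]
\item[(b)] Suppose that $R^K/m\to\rho\in(0,\infty)$. There are deterministic intervals of length at least $c\log n$ on which $F(t)-z(1-e^{-\rho})1_{\{W>0\}}\convp0$ uniformly, whereas $F(\infty)-z1_{\{W>0\}}\convp0$.
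\end{enumerate}
\end{theorem}

We have $\Xi_1=\Xi$, while $\Xi_0(e^t)=z(1-\exp(-e^t))$ is a Gompertz curve. For $0<a<1$, let $S_a$ be positive stable with Laplace transform $\exp(-y^a)$. Then $\Xi_a(e^{at})=\E[\Xi(S_ae^t)]$, so the curve is an average of Kermack--McKendrick curves with log-stable time shifts.

In the deterministic version of the model, all initially uninfected communities have the same trajectory, whatever the coupling. The next result says exactly when the stochastic curve has the corresponding shape.

\begin{corollary}\label{sync}
Assume \eqref{assume} and let $K=\lceil\log m/\log R\rceil$. There are random times $\tau_n$ with $\sup_t|F(t)-1_{\{W>0\}}\Xi(e^{t-\tau_n})|\convp0$ if and only if
\[
m/R^{K-1}\to\infty\qquad\text{and}\qquad K^{-1}\log(R^K/m)\to\infty .
\]
In particular, it is necessary that $\log R/\sqrt{\log m}\to\infty$.
\end{corollary}

\begin{proof}
Sufficiency is Theorem~\ref{strong}(a) with $b=\infty$. If the condition fails, then along a subsequence either part (b) applies, with $K$ or $K-1$, or part (a) applies with $a<1$. The curve then has a long plateau, a diverging time scale, or a left tail of order $e^{at}$. None of these is true of a translate of $\Xi(e^t)$. For the last claim, note that $K^{-1}\log(R^K/m)\le(\log R)^2/\log m$.
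\end{proof}

\section{Examples}\label{examples}

Let $m\sim n^u$ and $R\sim n^v$, where $u>0$, $0<v<1$ and $u/v$ is not an integer. The curve has the Kermack--McKendrick shape, and
\[
t_n/\log n\to1+u+(1-v)\lceil u/v\rceil .
\]
Homogeneous mixing would give $1+u$, so each generation of communities adds a delay of $(1-v)\log n$.

Next let $m=n$. For $R\sim n^{0.4}$ there is one Kermack--McKendrick wave. For the \emph{stronger} coupling $R\sim n^{0.5}$, a major outbreak pauses for a time of order $\log n$ after a fraction $1-e^{-1}$ of its cases. For $R\sim\log n$ the curve is Gompertz along any subsequence on which $\log m/\log R$ stays away from the integers. For bounded $R$ with $R_*>1$ it is a train of waves of width of order $\sqrt{\log n}$.

Finally, every index $a\in(0,1)$ occurs. Take integers $K\to\infty$ with $K=o(\log n)$, and let $R=e^{2bK}$ and $m\sim R^Ke^{-bK}$, with $b$ given by \eqref{adef}.

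\section{Asymptotic analysis of the model}\label{proofs}

Give every individual, in advance, an infectious period and the ages and targets of the contacts that it would make if infected. An infection time is then the minimum, over chains of contacts, of the sum of the ages. Let $d(u,v)\in[0,\infty]$ be this minimum over \emph{local} chains from $u$ to $v$. It does not depend on the infectious period or contacts of $v$.

\subsection{Branching processes}
Consider a branching process in which each particle has children at the ages given by an independent copy of a point process $\eta$ on $(0,\infty)$. Assume that
\begin{equation}\label{bp}
\E\int e^{-\alpha s}\eta(ds)=1,\qquad \E\int e^{-2\alpha s}\eta(ds)\le\gamma<1,\qquad \E[\eta(\infty)^2]\le C .
\end{equation}
Here $\eta$ and $\alpha>0$ may depend on $n$, but $\gamma$ may not. Let $S_x$ and $|x|$ be the birth time and generation of particle $x$. Let $Z(t)$ be the number of particles born by time $t$, and put $H=\E Z$ and $W_j=\sum_{|x|=j}e^{-\alpha S_x}$. Let $(\tilde S_k)$ be the random walk with step law $e^{-\alpha s}\E\eta(ds)$.

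Give the particles independent labels, uniform on a set of size $M$. A \emph{ghost} is a particle whose label has been used by an earlier particle, or a descendant of such a particle.

\begin{lemma}\label{branch}
\begin{enumerate}
\item[(a)] $\E[Z(t)^2]\le Ce^{2\alpha t}$, and $W_j$ has a limit $W_\infty$ with $\E[(W_j-W_\infty)^2]\le C\gamma^j$.
\item[(b)] Let $t=t_n$ satisfy $\alpha t\to\infty$, $H(t)\ge ce^{\alpha t}$ and $e^{\alpha\tilde S_j}H(t-\tilde S_j)/H(t)\convp1$ for each $j$. Then $\E|Z(t)/H(t)-W_\infty|\to0$.
\item[(c)] If there are several ancestors, born at fixed times $t_i$, then the mean number of ghosts born by time $t$ is at most $CM^{-1}\big(\sum_ie^{\alpha(t-t_i)}\big)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{ren}
e^{-\alpha t}H(t)=\sum_{k\ge0}\E\big[e^{-\alpha(t-\tilde S_k)};\tilde S_k\le t\big].
\end{equation}
Since $\E[e^{-\alpha\tilde S_k}]\le\gamma^k$, the walk makes on average at most $e/(1-\gamma)$ visits to any interval of length $1/\alpha$. Hence $H(t)\le Ce^{\alpha t}$. Conditioning on successive generations writes $Z(t)-H(t)$ as the sum of the orthogonal terms $\int H(t-S_x-s)(\eta_x-\E\eta)(ds)$. Those of generation $k$ have total variance at most $C\E\sum_{|x|=k}e^{2\alpha(t-S_x)}\le C\gamma^ke^{2\alpha t}$. The same calculation applies to $W_j$, and (a) follows.

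It also follows that $Z(t)$ is within $C\gamma^{j/2}e^{\alpha t}+C^j$ of $\sum_{|x|=j}H(t-S_x)$ in $L^1$. Under the hypotheses of (b), bounded convergence gives
\[
\E\Big|\sum_{|x|=j}\frac{H(t-S_x)}{H(t)}-W_j\Big|\le\E\Big|\frac{e^{\alpha\tilde S_j}H(t-\tilde S_j)}{H(t)}-1\Big|\to0 .
\]
Letting $j\to\infty$ proves (b).

The $k$th particle repeats a label with probability at most $(k-1)/M$. If it is born at time $s$, its family has mean size at most $Ce^{\alpha(t-s)}$ at time $t$. So the mean in (c) is at most $CM^{-1}\E\int_{s\le t}e^{\alpha(t-s)}\,d(Z(s)^2)$. Now integrate by parts and use $\E[Z(s)^2]\le C(\sum_ie^{\alpha(s-t_i)})^2$.
\end{proof}

The forward and backward processes satisfy \eqref{bp} with $\alpha=1$. For the forward process the key renewal theorem gives $H(t)\sim ne^{t-L}$ as $t\to\infty$ (Jagers, 1975, Chapter 6), so part (b) applies.

\subsection{A single community}
Consider an isolated community with at most $n^{1-\delta/2}$ introductions, made at fixed times $t_i$ to independent uniformly chosen individuals. Let $f(t)$ be the fraction infected by time $t$. Let each introduction start a forward process, with limit $W_i$, and label the particles by individuals. The non-ghosts then form the epidemic. Put $\Sigma(t)=\sum_iW_ie^{t-L-t_i}$.

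For a fixed individual $v$, let $\nu(t)=n^{-1}\#\{u:d(u,v)\le t\}$ for finite $t$, and let $\bnu=\E\nu$. With one introduction at time $0$ we have $\E f=\bnu$ and
\begin{equation}\label{EA}
\E[A(t)]=\int_0^\infty\bnu(t-s)Q(s)\,ds .
\end{equation}

\begin{lemma}\label{single}
\begin{enumerate}
\item[(a)] $\bnu(t)\le Ce^{t-L}$ for all $t$, and $\bnu(t)\ge ce^{t-L}$ for $0\le t\le L$. With one introduction at time $0$, if $t\to\infty$ and $L-t\to\infty$, then $e^{L-t}f(t)-W$ and $\lambda_We^{L-t}A(t)-W$ tend to $0$ in $L^1$.
\item[(b)] If $t-\max_it_i\to\infty$ and $\E[\Sigma(t)]=O(1)$, then $f(t)-\Xi(\Sigma(t))\convp0$.
\item[(c)] $\E[(f(\infty)-z)_+]\to0$.
\item[(d)] $\bnu(\infty)-\bnu(L+x)\le Ce^{-c\min(x,L)}$ for $x\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{branch} gives $\E f\le C\E\Sigma$ and
\begin{equation}\label{lin}
\E|f(t)-\Sigma(t)|\le\epsilon(t-\max_it_i)\,\E[\Sigma(t)]+C(\E[\Sigma(t)])^2,
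\end{equation}
where $\epsilon(\cdot)$ is bounded and decreases to $0$ at infinity. This proves the upper bound on $\bnu$ and the statement about $f$ in (a). The lower bound follows from $H(t)\ge ce^t$ and Lemma~\ref{branch}(c) when $t\le L-C$, and then from monotonicity. Revealing the infectious periods in order of infection writes $A(t)-\int f(t-s)Q(s)\,ds$ as a sum of martingale differences. Hence
\begin{equation}\label{Af}
\E\Big|A(t)-\int_0^\infty f(t-s)Q(s)\,ds\Big|\le C\sqrt{\bnu(t)/n},
\end{equation}
and the statement about $A$ follows by dominated convergence.

For the rest we use the Sellke construction. Individual $v$ has a standard exponential threshold $\zeta_v$. Unless it receives an introduction first, it is infected when $\lambda_WA$ reaches $\zeta_v$. If $T_v$ is its infection time, then
\[
A(t)=\int_0^\infty n^{-1}\#\{v:T_v\le t-s,\ I_v>s\}\,ds .
\]
By the Dvoretzky--Kiefer--Wolfowitz inequality, the supremum over $y$ of
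\[
\big|n^{-1}\#\{v:\zeta_v\le y,\ I_v>s\}-(1-e^{-y})Q(s)\big|
\]
has mean at most $C\sqrt{Q(s)/n}$, which is integrable in $s$. The same argument applies without the condition $I_v>s$. Define
\[
\mathcal Tf(t)=1-\exp\Big(-\lambda_W\int_0^\infty f(t-s)Q(s)\,ds\Big),\qquad D=\sup_t|f(t)-\mathcal Tf(t)| .
\]
The introductions change these counts by at most their number, so $\E D\le Cn^{-\delta/2}$. Letting $t\to\infty$ gives $f(\infty)\le1-e^{-R_0f(\infty)}+D$. Therefore $f(\infty)\le z+CD$, which proves (c).

The map $\mathcal T$ is $R_0$-Lipschitz in the supremum norm. Let $\hat S_x$ denote birth times in an independent backward process, and $\hat\E$ expectation over that process. The Poisson Laplace functional and induction give
\begin{equation}\label{iter}
|f-\mathcal T^jf|\le jR_0^jD,\qquad \mathcal T^jf(t)=1-\hat\E\prod_{|x|=j}\big(1-f(t-\hat S_x)\big).
\end{equation}
Under the hypotheses of (b), use \eqref{lin} at the times $t-\hat S_x$, together with $|1-y-e^{-y}|\le y^2$ and $\E[\Sigma(t)^2]\le C$. This gives
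\[
\E\Big|\prod_{|x|=j}\big(1-f(t-\hat S_x)\big)-e^{-\Sigma(t)\hW_j}\Big|\le o(1)+C\,\E\sum_{|x|=j}e^{-2\hat S_x}\le o(1)+C\gamma^j .
\]
Letting $n\to\infty$ and then $j\to\infty$ proves (b). Part (d) is proved in Appendix~\ref{appA}.
\end{proof}

\begin{corollary}\label{limits}
Take one introduction at time $0$, and let $\Theta(y)=1-\E[e^{-yW}]$.
\begin{enumerate}
\item[(a)] For $y\in(-\infty,\infty]$, $A(L+y)-\int\Xi(We^{y-s})Q(s)\,ds\convp0$. The finite-dimensional distributions of $\nu(L+y)$ converge to those of $\Theta(\hW e^y)$. At $y=\infty$ the limits are $\mu_Iz1_{\{W>0\}}$ and $q1_{\{\hW>0\}}$.
\item[(b)] $\xi_n\convD\xi$, and $\xi_n$ has a density at most $C\min(1,e^{-x})$. Also
\[
\P(\xi_n\ge x)\ge ce^{-x}\quad(0\le x\le L-1),\qquad \P(\xi_n\le-x)\le Ce^{-c\min(x,L)}\quad(x\ge0),
\]
and $cG(t)\le\bnu(t)\le CG(t+1)$ for all $t$.
\item[(c)] $\E[A(\infty)A(t)]\le C\E[A(t)]$ for all $t$.
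\end{enumerate}
\end{corollary}

\begin{proof}
The limit of $A$ follows from Lemma~\ref{single}(b) and \eqref{Af}. The mixed moment $\E\prod_i(1-\nu(L+y_i))$ is the probability that $v$ is uninfected at time $L$ after introductions at the times $-y_i$. By Lemma~\ref{single}(b) it tends to
\[
\E\exp\Big(-\hW\sum_iW_ie^{y_i}\Big)=\E\prod_i\big(1-\Theta(\hW e^{y_i})\big).
\]
The variables are bounded, so their moments determine the limit law. Lemma~\ref{single}(d) extends both limits to $y=\infty$.

In particular $\bnu(L+y)\to\P(V_0\le W\hW e^y)$. Part (b) now follows from \eqref{EA} and Lemma~\ref{single}(a),(d), since the derivative of $\E A$ is at most $\bnu$.

For (c), let $\bar I$ be the average of the $n$ infectious periods. Then $A(\infty)\le\bar I$ and $A(t)\le\min(t,\bar I)$. The event $\{\bar I>2\mu_I\}$ therefore contributes at most $C\min(t,1)e^{-cn}$ to the left side. On the other hand $\E[A(t)]\ge c\min(t,1)/n$.
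\end{proof}

\subsection{Constructions of the multi-community epidemic}\label{constr}
Let $\mathcal B$ be the following branching process of introductions. Each particle carries its own independent copy of a community, in which an isolated epidemic starts at the particle's birth. Its children are the global contacts made in that epidemic. Each particle has a uniform label in $\{1,\dots,m\}$, which names its target community. The mean number of particles of generation $k$ born by time $t$ is
\[
H_k(t)=R^kG^{*k}(t).
\]
We use three constructions of the real epidemic.

\emph{Upper coupling.} Colour each infected individual by the introduction from which it descends through local contacts. Let an individual of colour $x$ take its infectious period and contacts from the copy carried by $x$. These data are unused until the individual is infected, so the epidemic has the correct law. Every real introduction is then a particle of $\mathcal B$, and occurs no earlier than that particle's birth. Every individual of colour $x$ is infected no earlier than in the isolated epidemic of $x$.

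\emph{Lower coupling.} Define ghosts by ordering the particles either by birth time or by generation. Non-ghosts have distinct labels, so we may take their copies to be the real communities. Each line of non-ghosts is then a real chain of contacts. Hence every infection or contact in the epidemic of a non-ghost occurs in the real epidemic, and no later.

\emph{List construction.} Take the targets of successive introductions from a list $U_1,U_2,\dots$ of independent uniformly chosen individuals, independent of all other data. By symmetry we may include the initial infective as $U_1$. Let $B(\ell,s)$ be the fraction of individuals $v$ such that $d(U_i,v)$ is finite and at most $s$ for some $i\le\ell m$.

If the length $\ell m$ is replaced by a Poisson variable with that mean, the communities become independent and $B(\ell,s)$ has mean $1-\E[e^{-\ell\nu(s)}]$. Let $M_n\to\infty$. Corollary~\ref{limits}(a), Chebyshev's inequality and monotonicity in $\ell$ show that, uniformly for bounded $\ell$,
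\begin{equation}\label{list}
B(\ell,L+M_n),\ B(\ell,\infty)\convp z(1-e^{-q\ell}),\qquad B(\ell,L-M_n)\convp0 .
\end{equation}

\subsection{Bounded coupling; proof of Theorem~\ref{weak}}
By Corollary~\ref{limits}(b), $\int e^{-\beta t/L}G(dt)\to e^{-\beta}$ for every $\beta>0$. Hence $\alpha L\to\log R_*$, and $\mathcal B$ satisfies \eqref{bp}. The step $\tilde S_1$ has law $Re^{-\alpha t}G(dt)$. The tail bounds in Corollary~\ref{limits}(b) show that $L-\tilde S_1\convD\xi$ with bounded fourth moments; the far tail contributes at most $C\alpha^{-4}n^{-c}$. Thus $\mu=L+O(1)$ and the variance of $\tilde S_1$ tends to $\sigma^2$.

Let $Z$ and $H$ now refer to $\mathcal B$, and let $W_*^{(n)}$ be its martingale limit. The generation sizes of $\mathcal B$ converge to those of the Galton--Watson process defining $W_*$, and $\alpha S_x\convp|x|\log R_*$. By Lemma~\ref{branch}(a), $W_*^{(n)}\convD W_*$ jointly with these sizes.

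Call $t=t_n$ \emph{central} if $\alpha t=\log m+O(1)$. The next lemma is proved in Appendix~\ref{appB}.

\begin{lemma}\label{renewal}
For central $t$ we have $qH(t)/(R_*m)\sim h(t)\asymp1$. If also $j$ is fixed and $y_n=o(\min(\sqrt K,L))$, then $h(t-jL+y_n)\sim R_*^{-j}h(t)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{weak}]
Let $N(t)$ be the number of real introductions by time $t$, and put $y(t)=qN(t)/(R_*m)$. The upper coupling gives $\E N\le H$. We work in the lower coupling, ordered by birth time, in which $N(t)$ is at least the number of non-ghosts born by time $t$. So $\E|N(t)-Z(t)|$ is at most twice the mean number of ghosts. Lemma~\ref{renewal} verifies the hypotheses of Lemma~\ref{branch}(b), because $\tilde S_j-jL$ is tight. Hence, for central $t$,
\begin{equation}\label{early}
\E\big|y(t)-W_*^{(n)}h(t)\big|\le Ch(t)^2+o(1).
\end{equation}

Next we derive an approximate delay equation. Let $M_n=\min(K,L)^{1/4}$, and let $\ell_0$ be a constant larger than $\lim\lambda_G\mu_I$. With probability tending to one there are fewer than $\ell_0m$ potential global contacts in all. Splitting the introductions according to their times, the list construction then gives, for all $t$,
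\[
B\Big(\frac{N(t-L-M_n)}m,L+M_n\Big)\le F(t)\le B\Big(\frac{N(t-L+M_n)}m,\infty\Big)+B(\ell_0,L-M_n).
\]

The same inequalities hold with $(N(t)-1)/m$ in place of $F(t)$ and $B'$ in place of $B$. Here $mB'(\ell,s)$ counts the potential global contacts, made by an individual $v$ at age $w$, such that $d(U_i,v)+w$ is finite and at most $s$ for some $i\le\ell m$. With a Poisson list, $B'(\ell,s)$ has mean $\lambda_G\int(1-\E[e^{-\ell\nu(s-w)}])Q(w)\,dw$ and variance $O(1/m)$. So \eqref{list} holds for $B'$ with $z$ replaced by $R_*/q$. We conclude that, uniformly in $t\le\infty$, both $y(t)$ and $F(t)/z$ lie between
\begin{equation}\label{delay}
g\big(y(t-L-M_n)\big)-\op\qquad\text{and}\qquad g\big(y(t-L+M_n)\big)+\op .
\end{equation}
This is a statement about the law of $(F,N)$, so it also holds in the lower coupling.

Fix $j$ and a central $t$. Iterating \eqref{delay} shows that $F(t)/z$ lies within $\op$ of the interval with endpoints $g^{\circ j}(y(t-jL\pm jM_n))$. By \eqref{early} and Lemma~\ref{renewal}, both arguments are within $CR_*^{-2j}+o(1)$ of $R_*^{-j}W_*^{(n)}h(t)$ in $L^1$. The map $g^{\circ j}$ is $R_*^j$-Lipschitz. Letting $n\to\infty$ and then $j\to\infty$ gives
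\[
F(t)-z\mathcal P(W_*^{(n)}h(t))\convp0 .
\]

It remains to make this uniform in $t$. Apply it at finitely many times at which the continuous increasing function $H/m$ takes prescribed values. By monotonicity of $F$ and Lemma~\ref{renewal}, the convergence is uniform on $\{t:h(t)\le M\}$ for every $M$. Taking $t=\infty$ in \eqref{delay} gives $F(\infty)\le z\mathcal P(\infty)+\op$. This deals with the later times on the event $\{W_*^{(n)}\ge\epsilon\}$.

Finally, $W_*=0$ only on extinction. So for large $j$ and small $\epsilon$, it is unlikely that $W_*^{(n)}<\epsilon$ while generation $j$ of $\mathcal B$ is non-empty. If generation $j$ is empty then $W_*^{(n)}=0$ and the total number of particles is tight. In that case, with probability tending to one there are no ghosts and $F(\infty)\le Z(\infty)/m$, which tends to $0$.
\end{proof}

\subsection{Diverging coupling; proof of Theorem~\ref{strong}}
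Assume \eqref{assume}. Suppose an isolated community receives introductions according to a Poisson process with cumulative intensity $\Lambda$. A given individual is then infected by time $t$ with probability
\[
\Psi(\Lambda,t)=1-\E\big[e^{-\Lambda*\nu(t)}\big].
\]
Consequently
\begin{equation}\label{lip}
|\Psi(\Lambda,t)-\Psi(\Lambda',t)|\le\int|\Lambda-\Lambda'|(t-s)\,\bnu(ds).
\end{equation}
Let $A$ and $W$ refer to the isolated epidemic of the ancestor of $\mathcal B$, and define
\[
\Lambda_A=m^{-1}\lambda_G\,A*H_{K-1},\qquad \omega(t)=m^{-1}H_K*\bnu(t)=\E[\Lambda_A*\bnu(t)] .
\]

\begin{proposition}\label{reduce}
Let $t=t_n$ satisfy $\omega(t)=O(1)$ and
\begin{equation}\label{later}
m^{-1}\sum_{k>K}H_k*\bnu(t)\to0 .
\end{equation}
Then, in the lower coupling ordered by generation, $F(t)-\Psi(\Lambda_A,t)\convp0$.
\end{proposition}

\begin{proof}
Let $X_k(w)=\lambda_G\sum_{|x|=k-1}A_x(w-S_x)$, where $A_x$ is the copy of $A$ belonging to particle $x$. Given $X_1,\dots,X_k$, the births in generation $k$ form a Poisson process with cumulative intensity $X_k$.

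For fixed $w$, the sequence $X_k*H_{K-k}(w)$, $1\le k\le K$, is a martingale that runs from $m\Lambda_A(w)$ to $X_K(w)$. Its $k$th increment has variance
\[
\E\int\E\big[(\lambda_GA*H_{K-k-1}(w-s))^2\big]X_k(ds)\le CR^{K-k}H_K(w).
\]
Here we used $A*H_{K-k-1}\le R^{K-k-1}A(\infty)$ and Corollary~\ref{limits}(c). Summing over $k$ and applying the Cauchy--Schwarz inequality gives
\begin{equation}\label{conc}
\E\int\big|m^{-1}X_K-\Lambda_A\big|(t-s)\,\bnu(ds)\le C\big(R^{K-1}\omega(t)/m\big)^{1/2}\to0 .
\end{equation}

\emph{Lower bound.} Let $X_K'$ be the part of $X_K$ due to non-ghosts. Given the unlabelled process, a particle of generation $K-1$ is a ghost with probability at most $m^{-1}\sum_{k<K}\#\{x:|x|\le k\}$. This quantity has mean $O(R^{K-1}/m)=o(1)$. Since $m^{-1}X_K*\bnu(t)$ is tight, \eqref{lip} and \eqref{conc} give $\Psi(X_K'/m,t)-\Psi(\Lambda_A,t)\convp0$.

Condition on generations $0,\dots,K-1$, but not on the global contacts made in the last of these. They occupy a fraction $\op$ of the communities. Each other community receives from the non-ghosts of generation $K-1$ an independent Poisson process of introductions, with cumulative intensity $X_K'/m$. By the law of large numbers,
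\[
F(t)\ge\Psi(\Lambda_A,t)-\op .
\]

\emph{Upper bound.} Use the upper coupling. The mean fraction of the population infected by time $t$ with a colour of generation $k$ is at most $m^{-1}H_k*\bnu(t)$. The label of such a colour repeats that of one of its ancestors with probability at most $\min(1,k/m)$. By the hypotheses and $K/m\to0$, the individuals whose colour repeats an ancestral label form a mean fraction $o(1)$.

Any other infected individual, in a community $i\ne1$, is reached by a chain that enters $i$ once and then uses only local contacts. Delete community $i$ from the population. The contacts aimed at $i$ in the resulting epidemic form a Cox process that is independent of community $i$. By the upper coupling its cumulative intensity is dominated by $m^{-1}\sum_kX_k$. Therefore, by \eqref{lip}, \eqref{later} and \eqref{conc},
\[
\E[F(t)]\le\E\Big[\Psi\Big(m^{-1}\sum_kX_k,\,t\Big)\Big]+o(1)=\E[\Psi(\Lambda_A,t)]+o(1).
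\]
The two bounds prove the proposition, since both variables lie in $[0,1]$.
\end{proof}

Since $K=o(L^2)$, we need $G$ only at times below $L^4$. Move the mass of $G$ beyond $L^4$ uniformly onto $[L^4,L^4+1]$. By Corollary~\ref{limits}(b), all moments of $\xi_n$ are then bounded. Moreover $\psi_n(a)=\log\E[e^{a\xi_n}]$ converges to $\psi$, with its derivatives, locally uniformly on $[0,1)$.

Let $J_k(x)=G^{*k}(kL-x)$ be the probability that the sum of $k$ independent copies of $\xi_n$ is at least $x$. From now on we write
\[
x=(K+1)L-t,\qquad \kappa=\delta/5 .
\]

\begin{lemma}\label{negl}
In the cases of Theorem~\ref{strong}, condition \eqref{later} holds if $x\ge K\E[\xi_n]-\kappa L$ and, when $b=\infty$, also $x\ge Kb_n-\kappa L$.
\end{lemma}

\begin{proof}
By Corollary~\ref{limits}(b), the term with $k=K+l$ is at most
\[
Ce^{Kb_n}R^lJ_{K+l+1}(x+lL-1),
\]
and $e^{Kb_n}\le R$. We may assume that $\log R/L$ converges.

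Suppose the limit is zero. We use $J_k(k\E[\xi_n]+y)\le\exp(Ck\theta^2-\theta y)$, valid for $0\le\theta\le1/2$, with $\theta=10\log R/L$. In our case $y\ge lL/2$. Also $(K+l+1)\theta^2=o(l\log R)$, because $K\log R=o(L^2)$. So the term is at most $CR^{l+1-4l}$.

If the limit is positive then $K=o(L)$, and in every case $x\ge Kb_n-2\kappa L$. The Chernoff bound $J_k(y)\le C^ke^{-(1-\kappa)y}$ shows that the term is at most $n^{3\kappa+o(1)}(Cn^{\kappa-\delta})^l$. In both cases the sum over $l\ge1$ tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strong}]
We begin with the final size. If $W=0$, the isolated epidemic in community $1$ has tight size and total infectious time. As $\lambda_G/n\to0$, it makes no global contact with probability tending to one, and so $F(\infty)\convp0$ on this event. In general there are at most $2\lambda_G\mu_Im$ introductions with probability tending to one. The list construction and Lemma~\ref{single}(c) then give $F(\infty)\le z+\op$. By monotonicity, it now suffices in (a) to prove convergence at $t=t_n+y/a_n$ for each fixed $y$.

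\emph{Part (a) with $b<\infty$.} Here $K\to\infty$. Let $\theta_n$ solve $\theta\psi_n'(\theta)-\psi_n(\theta)=b_n$. Then $\theta_n\sim a_n$ and $\theta_n\sqrt K\to\infty$, and we may work with $\theta_n$ in place of $a_n$. Put $k=K-1$. Let $p_k$ be the density of the sum of $k$ copies of $\xi_n$, each exponentially tilted by $\theta_n$. Then
\begin{equation}\label{tilt}
\frac{R^K}mJ_k(w)=e^{b_n}e^{-\theta_n(w-k\psi_n'(\theta_n))}\int_0^\infty e^{-\theta_nv}p_k(w+v)\,dv .
\end{equation}

The tilted laws have uniformly bounded densities and third moments. For such laws the local limit theorem for densities holds uniformly: $\sqrt k\,p_k$ differs from the corresponding multiple of the normal density by $o(1)$ in supremum norm (Petrov, 1975, Chapter VII; Bobkov and G\"otze, 2024). Thus $p_k\le C/\sqrt k$ everywhere, and $p_k\sim(2\pi k\psi''(a))^{-1/2}$ within $o(\sqrt k)$ of $k\psi_n'(\theta_n)$.

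It follows that \eqref{tilt} equals $1$ at a point
\[
w_n=k\psi_n'(\theta_n)-\theta_n^{-1}\big(\log(\theta_n\sqrt k)+O(1)\big)=k\psi_n'(\theta_n)+o(\sqrt k).
\]
It also follows that $\varphi_n(y)=m^{-1}R^KJ_k(w_n-y/\theta_n)$ converges locally uniformly to $e^y$, and is at most $Ce^y$ for all $y$. At $t=(K+1)L-w_n+y/\theta_n$ we have
\[
\Lambda_A*\nu(t)=\iint\varphi_n\big(y+\theta_n(2L-s-s')\big)\,\frac{A(ds)}{\E[A(\infty)]}\,\nu(ds'),
\]
where $A$ and $\nu$ are independent.

Since $a<1$, Lemma~\ref{single}(a),(d) and \eqref{EA} show that this has bounded mean. They also show that the region $\max(|s-L|,|s'-L|)>M$ contributes little to that mean when $M$ is large. We may therefore pass to the limit using Corollary~\ref{limits}(a). The limit measures are translates of fixed measures by $-\log W$ and $-\log\hW$, and they vanish when $W$ or $\hW$ does. So the integral converges to $c_a(W\hW)^ae^y$, for a constant $c_a\in(0,\infty)$. Hence
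\[
\Psi(\Lambda_A,t)-\Xi_a(c_aW^ae^y)\convp0 .
\]
Lemma~\ref{negl} applies because $\psi_n'(\theta_n)\ge\E[\xi_n]$ and $\sqrt K=o(L)$. Proposition~\ref{reduce} gives the result, with $c_a$ absorbed into $t_n$.

\emph{Part (a) with $b=\infty$.} Choose $t_n$ with $\omega(t_n)=1$, let $x$ correspond to $t_n$, and put $k=K+1$. By Corollary~\ref{limits}(b),
\begin{equation}\label{xloc}
J_k(x)\le Ce^{-Kb_n}\qquad\text{and}\qquad J_k(x-1)\ge ce^{-Kb_n}.
\end{equation}
The second inequality and Chernoff's bound, with exponent arbitrarily close to $1$, give $x\le(1+o(1))Kb_n$. In particular $x<L-1$.

Let $Y_1,Y_2,\dots$ be independent standard exponential variables. The variable $\xi_n$ stochastically dominates one that equals $\min(Y_1,L-1)$ with probability $c$ and $-\infty$ otherwise. Thus, for $0\le w\le L-1$,
\begin{equation}\label{Jlow}
J_k(w)\ge c^k\,\P(Y_1+\dots+Y_k\ge w)\ge c^ke^{-w}\max\{1,(w/k)^{k-1}\}.
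\end{equation}
With \eqref{xloc}, this shows that $x\sim Kb_n$. In particular $x/k\to\infty$, and Lemma~\ref{negl} applies at $t_n+y$.

We claim that, for every fixed $M\ge0$,
\begin{equation}\label{nosmall}
m^{-1}R^KJ_K(x-M)\to0 .
\end{equation}
Choose $M'$ with $\P(M\le\xi_n\le M')\ge c$, and call a step \emph{small} if it is at most $M'$. Then $J_K(x-M)$ is at most $C$ times the probability that $k$ steps sum to at least $x$ and the last one is small. By \eqref{xloc}, it suffices to show that the last step is unlikely to be small, given that the sum is at least $x$.

Now $\xi_n$ is stochastically smaller than $C+Y_1$. So for $1\le l<k$, the probability that the sum is at least $x$ and at least $l$ steps are small is at most
\[
2^k\,\P(Y_1+\dots+Y_{k-l}\ge x-Ck)\le C^ke^{-x}(x/k)^{k-l-1}.
\]
For $l=k$ the probability is zero when $n$ is large. By \eqref{Jlow}, the conditional probability of at least $\epsilon k$ small steps is at most $(C(k/x)^\epsilon)^k$, which tends to $0$. By exchangeability, the last step is small with conditional probability at most $\epsilon+o(1)$. This proves \eqref{nosmall}, which therefore also holds for some $M=M_n\to\infty$.

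Fix $y$, put $t=t_n+y$, and let $\mathcal I=[t_n-L+M_n/2,\ t_n-\delta L/2]$. Consider the two representations
\[
\Lambda_A*\bnu(t)=\int\bnu(t-w)\,\Lambda_A(dw)=\int\frac{A(t-w)}{\E[A(\infty)]}\,\Pi(dw),\qquad \Pi=\frac{R^K}mG^{*(K-1)}*\bnu .
\]
In each of them, the part with $w\notin\mathcal I$ has mean $o(1)$. To the left of $\mathcal I$ this follows from \eqref{nosmall}. To the right of $\mathcal I$ the mean is at most $Cn^{-1+\delta/2}R^K/m\le Cn^{-\delta/2}$.

On $\mathcal I$, Lemma~\ref{single}(a) applies uniformly. The first representation then gives $\omega(t)\sim e^y\omega(t_n)=e^y$. The second gives $\Lambda_A*\bnu(t)=W\omega(t)+\op$. Returning to the first, we obtain
\[
\int_{\mathcal I}e^{t-w-L}\Lambda_A(dw)-We^y\convp0 .
\]

By \eqref{lip}, introductions outside $\mathcal I$ may be ignored in $\Psi(\Lambda_A,t)$. Given $A$, those inside $\mathcal I$ form a Poisson process, and their number is of order at most $n^{1-\delta}$ in probability. For these introductions, $\Sigma(t)$ has conditional mean $We^y+\op$. Its conditional variance is at most $Ce^{y-M_n/2}$ times that mean. So Lemma~\ref{single}(b) gives $\Psi(\Lambda_A,t)-\Xi(We^y)\convp0$, and Proposition~\ref{reduce} completes part (a).

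\emph{Part (b).} Take $t$ with $\kappa L/2\le K\E[\xi_n]-x\le\kappa L$. Lemma~\ref{negl} applies, and $\omega(t)\le R^K/m=O(1)$. A sum of $K-1$ copies of $\xi_n$ fluctuates by $O(\sqrt K)=o(L)$. Hence
\[
\Lambda_A*\nu(t)-\rho\,A(\infty)\nu(\infty)/\E[A(\infty)]\convp0 .
\]
Proposition~\ref{reduce} and Corollary~\ref{limits}(a) give the value of the plateau, and uniformity follows from monotonicity.

On $\{W>0\}$ a positive fraction of the population is therefore infected. The numbers of global contacts made by successive infectives are independent, with mean $\lambda_G\mu_I/n$, and $\lambda_G\to\infty$. So the number of introductions divided by $m$ tends to infinity in probability on this event. Then $F(\infty)\ge z-\op$ by \eqref{list}.
\end{proof}

\section{Concluding comments}\label{concl}

We have found the epidemic curve in a population of large communities, for couplings from bounded to almost proportional to the community size. Waves arise with no seasonality, change of behaviour or new strain. They come only from the length and regularity of the delay between generations of communities. Whether the classical curve is recovered depends on the coupling through the way in which the generations fill the population, and not on its strength alone.

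Three ranges are not covered: a fixed number of communities, $R=n^{1-o(1)}$, and $R\to\infty$ with $\log m$ of order $\log^2n$ or larger. When $R=n^v$ with $0<v<1$ and $\log m\gg\log^2n$, the growth rate of the process of introductions suggests the curve $\Xi_v$, but we have not proved this. Nor have we identified the shape of the second wave in Theorem~\ref{strong}(b).

We expect the results to persist when community sizes vary by bounded factors, since this changes $L$ only by $O(1)$. Variation in the local growth rate would change the delays by amounts of order $\log n$, and should blur the waves. It would also be interesting to replace uniform global mixing by a given mobility network.

\appendix
\section{Proof of Lemma~\ref{single}(d)}\label{appA}

By monotonicity we may assume $x\le L$. Take one introduction at time $0$, so that $\E D\le Cn^{-1/2}$. Let $\epsilon>0$ be a small constant, and put $j=\lfloor\epsilon^2x\rfloor$ and $p=c_1e^{-3\epsilon x}$ with $c_1$ small. Let $Z_j$ be the size of generation $j$ of the forward process. That process has finite mean size on extinction, so the event $\{Z_j=0\}$ contributes at most $C/n$ to $\E[f(\infty)]$.

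We first show that
\begin{equation}\label{slow}
\P(Z_j>0,\ f(L)<p)\le Ce^{-cx}.
\end{equation}
As $I$ has an exponential moment, the probability that some particle of generation $j$ is born after time $\epsilon x$ is at most $C^je^{-c\epsilon x}$. This is exponentially small in $x$ when $\epsilon$ is small.

By Lemma~\ref{branch}(a) and the Paley--Zygmund inequality, each particle has probability at least $c$ of founding a family of size at least $ce^{s}$ within time $s=L-3\epsilon x$. The probability that $Z_j>0$ and every particle of generation $j$ fails to do so is at most $\E[(1-c)^{Z_j};Z_j>0]$. This is at most $Ce^{-cj}$, because iterates of the offspring generating function converge geometrically to the extinction probability.

Outside these two events, $Z_j>0$ implies $Z(L-2\epsilon x)\ge2np$. The mean number of ghosts born by that time is at most $Cne^{-4\epsilon x}$, so Markov's inequality gives \eqref{slow}.

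Now let $j'=\lceil\sqrt\epsilon\,x\rceil$. On $\{f(L)\ge p\}$, \eqref{iter} gives
\[
f(L+x)\ge1-\hat\E\big[(1-p)^{\hat Z_{j'}}\big]-\hat\P\Big(\max_{|y|=j'}\hat S_y>x\Big)-j'R_0^{j'}D ,
\]
where $\hat Z_{j'}$ is the size of generation $j'$ of the backward process. The first two terms together form the $j'$th iterate of $w\mapsto1-e^{-R_0w}$ started at $p$. This iteration needs $O(1+\epsilon x)$ steps to come near $z$, and then converges geometrically. So it is at least $z-Ce^{-cx}$ when $\epsilon$ is small. The third term is at most $C^{j'}e^{-cx}$, and the fourth has mean at most $Cn^{-1/4}$. Since $f(\infty)\le z+CD$, we obtain $\E[f(\infty)-f(L+x)]\le Ce^{-cx}$. \qed

\section{Proof of Lemma~\ref{renewal}}\label{appB}

The expectation in the definition of $h$ lies in $[1/R_*,1]$, so $h(t)\asymp1$. As a function of $t/\mu$ it has period $1$ and Lipschitz constant at most $C/s_n$. Since $\mu=L+O(1)$ and $s_n\mu=\sigma\sqrt K$, the second assertion follows.

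For the first, put $\phi(w)=e^{-\alpha w}1_{\{w\ge0\}}$. By \eqref{ren}, $e^{-\alpha t}H(t)=\sum_k\E[\phi(t-\tilde S_k)]$. Summing a geometric series gives
\[
\sum_{k\in\mathbb Z}\E\big[\phi(t-k\mu+\sigma\sqrt K\,\mathcal N)\big]
=\frac{\E\big[e^{-\alpha\mu\{t/\mu+s_n\mathcal N\}}\big]}{1-e^{-\alpha\mu}}
\sim\frac{R_*}{R_*-1}\,\E\big[R_*^{-\{t/\mu+s_n\mathcal N\}}\big].
\]
It therefore suffices to show that the two sums differ by $o(1)$.

Fix $M$ and consider the terms with $|k-t/\mu|\le M(1+s_n)$. For these $k\sim K$. The function $\phi$ has total variation $2$. By the Berry--Esseen theorem, replacing $\tilde S_k$ by a normal variable with the same mean and variance changes each term by at most $C/\sqrt K$. The total change is $O(M(K^{-1/2}+\mu^{-1}))=o(1)$.

Replacing that variance by $\sigma^2K$ changes the normal density by $o(1)$ in $L^1$ and by $o(K^{-1/2})$ in supremum norm. As $\phi\le1$ and $\int\phi\le C\mu$, each term changes by $o(\min(1,1/s_n))$. The total change is again $o(1)$.

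For the other terms, let $k_\pm$ be the end points of this range of $k$. Chebyshev's inequality gives
\[
\P(\tilde S_{k_+}\le t)+\P(\tilde S_{k_-}>t-M\mu/2)\le C/M^2 .
\]
From any starting point, the mean of $\sum_k\phi(t-\tilde S_k)$ is at most $C$, by Lemma~\ref{branch}(a). By the Markov property, the terms with $k>k_+$ therefore contribute at most $C/M^2$. Stopping the walk when it first exceeds $t-M\mu/2$ gives the same bound for the terms with $k<k_-$ and $\tilde S_k>t-M\mu/2$. The terms with $\tilde S_k\le t-M\mu/2$ contribute $e^{-\alpha t}H(t-M\mu/2)\le Ce^{-cM}$. The corresponding tails of the Gaussian sum are also small, uniformly in $n$, when $M$ is large. Letting $M\to\infty$ completes the proof. \qed

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Aronna, M.\,S., Bergonzi, M. and Kofman, E. (2026). A low-dimensional SIR model for epidemic propagation in a network. arXiv:2611.36497.
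\item Ball, F., Britton, T., House, T., Isham, V., Mollison, D., Pellis, L. and Scalia Tomba, G. (2015). Seven challenges for metapopulation models of epidemics, including households models. \emph{Epidemics} \textbf{10} 63--67.
\item Ball, F. and Donnelly, P. (1995). Strong approximations for epidemic models. \emph{Stochastic Process. Appl.} \textbf{55} 1--21.
\item Ball, F., Mollison, D. and Scalia-Tomba, G. (1997). Epidemics with two levels of mixing. \emph{Ann. Appl. Probab.} \textbf{7} 46--89.
\item Ball, F., Sirl, D. and Trapman, P. (2022). SIR epidemics in populations with large sub-communities. arXiv:2204.06902.
\item Barbour, A.\,D. and Reinert, G. (2013). Approximating the epidemic curve. \emph{Electron. J. Probab.} \textbf{18}, no.~54.
\item Bhamidi, S., van der Hofstad, R. and Hooghiemstra, G. (2013). Weak disorder in the stochastic mean-field model of distance II. \emph{Bernoulli} \textbf{19} 363--386.
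\item Bobkov, S.\,G. and G\"otze, F. (2024). Berry--Esseen bounds in local limit theorems. Preprint.
\item Borgs, C., Huang, K. and Ikeokwu, C. (2024). A law of large numbers for SIR on the stochastic block model: a proof via herd immunity. arXiv:2410.07097.
\item Colizza, V. and Vespignani, A. (2008). Epidemic modeling in metapopulation systems with heterogeneous coupling pattern: theory and simulations. \emph{J. Theoret. Biol.} \textbf{251} 450--467.
\item Durrett, R. and Moseley, S. (2010). Evolution of resistance and progression to disease during clonal expansion of cancer. \emph{Theor. Popul. Biol.} \textbf{77} 42--48.
\item Gautreau, A., Barrat, A. and Barth\'elemy, M. (2008). Global disease spread: statistics and estimation of arrival times. \emph{J. Theoret. Biol.} \textbf{251} 509--522.
\item Jagers, P. (1975). \emph{Branching Processes with Biological Applications}. Wiley, London.
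\item Kermack, W.\,O. and McKendrick, A.\,G. (1927). A contribution to the mathematical theory of epidemics. \emph{Proc. Roy. Soc. London Ser. A} \textbf{115} 700--721.
\item Petrov, V.\,V. (1975). \emph{Sums of Independent Random Variables}. Springer, Berlin.
\item Sellke, T. (1983). On the asymptotic distribution of the size of a stochastic epidemic. \emph{J. Appl. Probab.} \textbf{20} 390--394.
\item Watson, R.\,K. (1972). On an epidemic in a stratified population. \emph{J. Appl. Probab.} \textbf{9} 659--666.
\item Watts, D.\,J., Muhamad, R., Medina, D.\,C. and Dodds, P.\,S. (2005). Multiscale, resurgent epidemics in a hierarchical metapopulation model. \emph{Proc. Natl. Acad. Sci. USA} \textbf{102} 11157--11162.
\end{list}

\end{document}
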